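# CARLEMAN APPROXIMATION BY PROPER HOLOMORPHIC EMBEDDINGS IN THE OPTIMAL DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Forstnerič proved that proper embeddings $\mathbf R\to\mathbf C^n$ are limits, in the fine $\mathcal C^r$ topology, of proper holomorphic embeddings $\mathbf C\to\mathbf C^n$. We replace $\mathbf C$ by any Stein manifold $X$ of dimension $d\ge2$, and $\mathbf R$ by any totally real submanifold $M$ on which Carleman approximation of functions holds. The theorem remains true, with jet interpolation, for $n\ge[3d/2]+1$. For connected $X$ and noncompact $M$ of dimension $d$ this bound can never be lowered. For $\mathbf R^m\subset\mathbf C^d$ the theorem holds exactly when $m+2d<2n$.

## 1. Introduction

Throughout, $X$ is a Stein manifold of dimension $d\ge1$, and $M\subset X$ is a closed, smooth, totally real submanifold of dimension $m$. A compact set in $X$ or $\mathbf C^n$ is *$\mathcal O$-convex* if it equals its holomorphic hull.

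By Carleman's theorem [4], entire functions are dense in $\mathcal C(\mathbf R)$ for the fine topology. Buzzard and Forstnerič [3] showed that, for $n>1$, every proper $\mathcal C^r$ embedding $\mathbf R\to\mathbf C^n$ is a fine $\mathcal C^r$ limit of proper holomorphic embeddings of $\mathbf C$, with interpolation on a discrete set. They asked more generally how far an embedding of a Stein manifold can be prescribed along a submanifold. We study this question for totally real submanifolds.

Call a compact set $K\subset X$ *admissible* if $K\cup N$ is $\mathcal O$-convex for every compact $N\subset M$. Call $M$ a *Carleman submanifold* if the empty set is admissible and every compact set lies in an admissible one. By Manne, Wold and Øvrelid [20] (see also [6, §2]), this is equivalent to $\mathcal C^1$ Carleman approximation of functions on $M$. The basic example is $\mathbf R^m\subset\mathbf C^d$. Let $|\cdot|_r$ be a fixed pointwise norm on $r$-jets over $M$.

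**1.1 Theorem.** *Let $M\subset X$ be a Carleman submanifold, and let $m+2d<2n$. Assume that*

(a) *$n\ge\max\{3,[3d/2]+1\}$, or*

(b) *$X$ has a proper holomorphic embedding into $\mathbf C^{n-1}$.*

*Let $r\ge0$ be an integer, $\lambda\colon M\to\mathbf C^n$ a proper $\mathcal C^r$ map, and $\eta\colon M\to(0,\infty)$ continuous. Then there is a proper holomorphic embedding $f\colon X\to\mathbf C^n$ with*
$$|f-\lambda|_r<\eta\quad\text{on }M.$$
*Let moreover $T\subset M$ be closed and discrete. Suppose that $\lambda$ is injective on $T$ and, if $r\ge1$, that $d\lambda$ is injective with totally real image at each point of $T$. Then $f|_M$ can be made to agree with $\lambda$ to order $r$ on $T$.*

The conditions on $T$ are necessary. In case (a) the inequality $m+2d<2n$ is automatic. For noncompact $M$ it can never be relaxed:

**1.2 Theorem.** *Let $X$ be connected, $M$ noncompact, $n>d$, and $m+2d\ge2n$. There are a proper smooth embedding $\lambda\colon M\to\mathbf C^n$ and a continuous $\eta>0$ such that no injective holomorphic map $f\colon X\to\mathbf C^n$ satisfies $|f-\lambda|<\eta$ on $M$. If $X$ immerses holomorphically into $\mathbf C^n$, then $\lambda$ can be chosen totally real.*

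**1.3 Corollary.** *Let $n>d$.*

(i) *If $X$ is connected, $d\ge2$, and $M$ is a noncompact Carleman submanifold of dimension $d$, then the conclusion of theorem 1.1 holds if and only if $n\ge[3d/2]+1$.*

(ii) *For $\mathbf R^m\subset\mathbf C^d$, $1\le m\le d$, it holds if and only if $m+2d<2n$.*

The theorem of [3] is the case $m=d=1$ of (ii). Its analogue for $\mathbf R^2\subset\mathbf C^2$ is true in $\mathbf C^4$ and false in $\mathbf C^3$.

The number $[3d/2]+1$ is the embedding dimension of Eliashberg and Gromov [7] and Schürmann [22]. There it is forced by the topology of particular manifolds [8], while in (i) it is forced for every $X$. For discrete $M$, theorem 1.1 reduces to the interpolation theorems of Forstnerič, Ivarsson, Kutzschebauch and Prezelj [12]. Kutzschebauch and Wold [18] proved Carleman approximation by automorphisms of $\mathbf C^n$ for compactly supported isotopies, and for diffeomorphisms, of $\mathbf R^s$, $s<n$. Carleman theorems for maps to Oka manifolds and for directed curves are in [6] and [5].

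We do not decide the case where $m+2d<2n$ and $X$ embeds properly into $\mathbf C^n$, but neither (a) nor (b) holds. For $d=1$, $n=2$, a theorem valid for all $X$ would embed every open Riemann surface properly into $\mathbf C^2$.

As in [3], each approximating map is an auxiliary embedding followed by an automorphism. The new difficulty is that, for $m>1$, the union of $M$ with the preimage of a ball may have a hull, which prevents us from moving $M$ further. Section 3 deals with this. In case (a) the main tool is the following inductive step from [7] and [22]; see [11, §§9.3–9.4]. A map is *almost proper* if preimages of compact sets have compact components.

**1.4 Proposition.** *Let $q\ge2$ and $2q>d$. Let $H\colon X\to\mathbf C^d$ be holomorphic and almost proper, with*
$$\dim\{x:\dim\ker dH_x\ge k\}\le d-k^2,\qquad k\ge1.$$
*Let $D\subset D'$ be closed polydiscs, with $D$ possibly empty, and let $\Pi$ be a compact, relatively open subset of $H^{-1}(D')$. Let $g$ be a holomorphic map to $\mathbf C^q$ such that $(H,g)$ is an embedding near $\Pi\cap H^{-1}(D)$. Then $g$ can be approximated on this set by holomorphic maps $g_1\colon X\to\mathbf C^q$ such that $(H,g_1)$ is an embedding near $\Pi$.*

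The maps $H$ satisfying these hypotheses are dense in $\mathcal O(X)^d$ by [2] and [8]. We also use the following results.

**(A)** ([20], [6, Proposition 7]) Let $C$ and $C\cup N$ be $\mathcal O$-convex, where $N$ is a compact subset of a totally real submanifold. Let $u$ be smooth, holomorphic near $C$, and $\bar\partial$-flat on $N$. Then $u$ can be approximated on $C\cup N$, with all partial derivatives up to a given order, by entire functions. Every smooth function on a totally real submanifold has a $\bar\partial$-flat extension.

**(B)** ([1], [14]; with parameters [17]) Let $F=\{0\}\times\mathbf C^q\subset\mathbf C^n$, $2\le q\le n$. Let $G_t$, $0\le t\le1$, be a smooth family of injective holomorphic maps near a compact set $S$. Suppose that $G_0=\mathrm{Id}$, that $G_t-\mathrm{Id}$ is $F$-valued, and that each $G_t(S)$ is $\mathcal O$-convex. Then $G_1$ is a uniform limit near $S$ of automorphisms $\Theta$ with $\Theta-\mathrm{Id}$ $F$-valued.

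**(C)** ([10, Lemma 6.5]) Let $Y\subset\mathbf C^n$ be a closed complex submanifold. If $C\subset\mathbf C^n$ and $S\subset Y$ are $\mathcal O$-convex and $C\cap Y\subset S$, then $C\cup S$ is $\mathcal O$-convex.

**(D)** ([9]) The complement of an $\mathcal O$-convex set in $\mathbf C^n$ is $(n-1)$-connected.

**(E)** ([2], [16, VII.C]) Let $U$ be a neighborhood of an $\mathcal O$-convex set $S\subset X$. There are an open set $P$ with $S\subset P\Subset U$ and a holomorphic map $u\colon X\to\mathbf C^d$ with $\|u\|<1$ on $P$ and $\|u\|=1$ on $bP$.

Here $\|\cdot\|$ is the maximum norm. We write $z=(z',z_n)\in\mathbf C^{n-1}\times\mathbf C$, $e_n=(0,\dots,0,1)$, and $\widehat A$ or $A^\wedge$ for the hull of $A$. Elementary facts on hulls, such as upper semicontinuity and Kallin's lemma, are in [23]. A *domain* in $M$ is compact and smoothly bounded, but not necessarily connected. In a conclusion, "close" means as close as desired once all earlier choices are fixed. We often use that an automorphism close to the identity on a compact set $E$ maps $E$ onto a set containing any given compact subset of $\operatorname{Int}E$.

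## 2. Some lemmas

The first two lemmas are stated in $\mathbf C^n$. They hold in $X$ as well, by embedding $X$ in some Euclidean space.

**2.1 Lemma.** *Let $C$ and $C\cup N$ be as in* (A), *and let $C$ be the disjoint union of compact sets $C_1,C_2$. For every compact $A\subset C\cup N$,*
$$\widehat A\setminus C\subset A,\qquad \widehat A\cap C_j\subset(A\cap C_j)^\wedge\quad(j=1,2).$$
*In particular, $C\cup N'$ is $\mathcal O$-convex for all compact $N'\subset N$.*

*Proof.* Let $\omega$ be a probability measure on $A$ representing a point $p\in\widehat A$. By (A), $\int\chi\,d\omega=\chi(p)$ for every smooth $\chi$ which is locally constant near $C$. Hence $\omega$ is the point mass at $p$ if $p\notin C$, and it is carried by $C_j$ if $p\in C_j$. ∎

The next two lemmas follow the ideas of Løw and Wold [19] and of [18, §4]. We give proofs because we need perturbations in prescribed directions. In both, $N$ is a compact subset of a smooth manifold, $\mu$ is a totally real embedding of a neighborhood of $N$ into $\mathbf C^n$, the set $E\subset\mathbf C^n$ is $\mathcal O$-convex, and $U\supset E$ is open.

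**2.2 Lemma.** *There is an open set $\Omega\supset E\cup\mu(N)$ with the following property. If $E^+$ is a compact set in a small enough neighborhood of $E$, and $\nu$ is $\mathcal C^3$-close enough to $\mu$, then*
$$(E^+\cup\nu(N))^\wedge\subset\Omega\quad\Longrightarrow\quad(E^+\cup\nu(N))^\wedge\subset U\cup\nu(N).$$
*Hence the inclusion $(E\cup\mu(N))^\wedge\subset U\cup\mu(N)$, if it holds, persists under small enlargements of $E$ and small perturbations of $\mu$.*

*Proof.* Choose an open set $U_1$ and an $\mathcal O$-convex set $E_1\subset U$ with $E\subset U_1\Subset\operatorname{Int}E_1$. Let $\chi\ge0$ be a cutoff function supported in $E_1$ and equal to $1$ on $\overline U_1$. Fix a compact neighborhood $\tilde N$ of $N$, and let $\rho_\nu$ be the squared distance to $\nu(\tilde N)$. Since $\mu$ is totally real, there are $\delta>0$ and a neighborhood $G$ of $\mu(N)$ such that, for all $\nu$ near $\mu$, the function $\rho_\nu-\delta\chi$ is plurisubharmonic near $\overline G$ and $\rho_\nu<\delta$ there. Put $\Omega=U_1\cup G$.

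Suppose that $E^+\subset U_1$ and that $Y=(E^+\cup\nu(N))^\wedge$ lies in $\Omega$. We have $\rho_\nu-\delta\chi\le0$ on the boundary in $Y$ of $Y\setminus(\overline U_1\cup\nu(N))$. By Rossi's local maximum principle the inequality holds on that whole set. Thus $Y\subset E_1\cup\nu(\tilde N)$. Lemma 2.1 with $C=Y\cap E_1$ gives $Y\setminus E_1\subset\nu(N)$. The last assertion follows from upper semicontinuity of hulls. ∎

If $N$ is a domain, or its product with an interval, closeness on $N$ itself is enough, by a bounded extension operator.

Call a complex subspace $F\subset\mathbf C^n$ *free* for $\mu$ if it is not contained in the complex span of any tangent space of $\mu$.

**2.3 Lemma.** *Let $F$ be free for $\mu$. Let $N_0\subset N$ be a compact set containing $N\cap\mu^{-1}(E)$, with $E\cup\mu(N_0)$ $\mathcal O$-convex. Then there are maps $\nu$, smoothly close to $\mu$ and equal to $\mu$ on a fixed neighborhood of $N_0$, such that $\nu-\mu$ is $F$-valued and*
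$$(E\cup\nu(N))^\wedge\subset U\cup\nu(N).$$

*Proof.* Take $\Omega$ from lemma 2.2. We first prove a claim. *If $\widehat C\subset\Omega$ and $\Sigma$ is a compact smooth polyhedron with $\mu(\Sigma)\subset\Omega$, then $(C\cup\mu'(\Sigma))^\wedge\subset\Omega$ for some arbitrarily small $F$-valued perturbation $\mu'$ of $\mu$.* This conclusion is stable under further small perturbations.

We induct on $k=\dim\Sigma$. Adding finitely many points to $C$ adds only those points to its hull, which settles $k=0$. By compactness it also gives a $\delta>0$ such that the union of $C$ with any $n$ closed $\delta$-balls centered on $\mu(\Sigma)$ has its hull in $\Omega$.

Subdivide $\Sigma$ so finely that each $k$-simplex $\sigma$ has two properties. First, $\mu(\sigma)$ lies in the interior of such a ball $b_\sigma$. Second, for some $v_\sigma\in F$, the map $\mu$ followed by the projection along $v_\sigma$ embeds a neighborhood of $\sigma$ as a small, $\mathcal O$-convex, totally real disc in $\mathbf C^{n-1}$.

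Let $\Sigma'$ be the $(k-1)$-skeleton. Apply the inductive hypothesis to $\Sigma'$ and, in turn, to each of the sets $C_I=C\cup\bigcup_{\sigma\in I}b_\sigma$ with $|I|\le n$. After these perturbations $\mu(\Sigma')$ has a compact neighborhood $\Gamma$ with $(C_I\cup\Gamma)^\wedge\subset\Omega$ for all such $I$.

The compact sets $\sigma\setminus\mu^{-1}(\operatorname{Int}\Gamma)$ are disjoint. Choose cutoff functions $\chi_\sigma$ equal to $1$ near them, with small disjoint supports. By (A) there are polynomials $p_\sigma$ with $p_\sigma(z+tv_\sigma)=p_\sigma(z)+t$ and with $p_\sigma\circ\mu$ smoothly small on $\operatorname{supp}\chi_\sigma$. After adding small generic constants, no $n+1$ of them have a common zero. Put
$$\mu'=\mu-\sum_\sigma\chi_\sigma\,(p_\sigma\circ\mu)\,v_\sigma .$$
Then $\mu'(\Sigma)\subset\Gamma\cup\bigcup_\sigma(b_\sigma\cap\{p_\sigma=0\})$.

Let $z\in(C\cup\mu'(\Sigma))^\wedge$, and let $I=\{\sigma:p_\sigma(z)=0\}$, so that $|I|\le n$. A Jensen measure for $z$ gives no mass to $\{p_\sigma=0\}$ when $\sigma\notin I$. It is therefore carried by $C_I\cup\Gamma$, and $z\in\Omega$. This proves the claim.

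Apply the claim to a polyhedron $\Sigma\supset N$ and an $\mathcal O$-convex neighborhood $C\subset\Omega$ of $E\cup\mu(N_0)$. Put $\nu=\chi\mu+(1-\chi)\mu'$, where $\chi$ is a fixed cutoff function equal to $1$ near $N_0$ and supported in $\mu^{-1}(\operatorname{Int}C)$. Then $E\cup\nu(N)\subset C\cup\mu'(\Sigma)$, and lemma 2.2 finishes the proof. ∎

Next is a fibered form of a theorem of Forstnerič and Løw [13].

**2.4 Lemma.** *Let $F$ be as in* (B) *and $N\subset M$ a domain. Let $\mu_t\colon N\to\mathbf C^n$, $0\le t\le1$, be a smooth isotopy of totally real embeddings for which $F$ is free, with $\mu_t-\mu_0$ $F$-valued. Suppose that $E$ and $S=E\cup\mu_0(N)$ are $\mathcal O$-convex, that $\mu_t^{-1}(E)=\mu_0^{-1}(E)$ for all $t$, and that the isotopy is stationary near this set. Then there is $\Theta\in\operatorname{Aut}\mathbf C^n$ such that $\Theta-\mathrm{Id}$ is $F$-valued, $\Theta$ is close to $\mathrm{Id}$ on $E$, and $\Theta\circ\mu_0$ is close to $\mu_1$ in $\mathcal C^r(N)$.*

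*Proof.* Let $N'$ be a compact neighborhood of $\mu_0^{-1}(E)$ in $N$ on which the isotopy is stationary. By lemma 2.2, $E$ has arbitrarily small $\mathcal O$-convex neighborhoods $E_1$ with $E_1\cup\mu_0(N)$ $\mathcal O$-convex: intersect $(E^+\cup\mu_0(N))^\wedge$ with a small $\mathcal O$-convex neighborhood of $E$. Choose $E_1$ so that all $\mu_t^{-1}(E_1)$ lie in the interior of $N'$ in $N$. Choose open sets $E\subset U_0\Subset U_1\Subset\operatorname{Int}E_1$.

A compact subset of $\mathbf R\times\mathbf C^n$ is $\mathcal O$-convex if its slices are. So lemma 2.3 applies in $\mathbf C^{1+n}$ to the map $(t,x)\mapsto(t,\mu_t(x))$, the set $[0,1]\times E$, and $N_0=(\{0\}\times N)\cup([0,1]\times N')$. After a small perturbation of the isotopy, its trace $Z$ satisfies
$$\bigl(([0,1]\times E)\cup Z\bigr)^\wedge\subset(\mathbf C\times U_0)\cup Z.\tag{2.1}$$

Extend the velocity of $\mu_t$ to a smooth, compactly supported, $F$-valued vector field which vanishes near $E_1$ and is $\bar\partial$-flat on $\mu_t(N)$. Its flow $\Psi_t$ consists of diffeomorphisms which are the identity near $E_1$, are $\bar\partial$-flat on $\mu_0(N)$, and satisfy $\Psi_t\circ\mu_0=\mu_t$.

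Extend $\Psi_t-\mathrm{Id}$ to complex $t$ in a $\bar\partial$-flat way, and apply (A) on $[0,1]\times(E_1\cup\mu_0(N))$. After subtracting the error at $t=0$, we obtain entire maps $G_t$, with $G_0=\mathrm{Id}$ and $G_t-\mathrm{Id}$ $F$-valued, which approximate $\Psi_t$ and its derivatives on that set. Thus $G_t$ is injective near $\overline U_1\cup\mu_0(N)$, and $G_t(U_1)\supset U_0$.

By (2.1) and lemma 2.2, the hull of $G_t(S)$ lies in $U_0\cup G_t(\mu_0(N))$. So $G_t^{-1}$ is holomorphic near this hull, and by the Oka–Weil theorem maps it into $\widehat S=S$. Hence $G_t(S)$ is $\mathcal O$-convex, and (B) applies. ∎

From here to the end of section 4 we assume $m+2d<2n$. Then $n\ge2$, $m<n$ and $3m<2n$. Consequently a generic map $M\to\mathbf C^n$ is an injective totally real immersion, and so is every member of a generic one-parameter family. Indeed, $2m+1<2n$, and the differentials with noninjective complexification have codimension $2(n-m+1)>m+1$.

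**2.5 Lemma.** *Let $E\subset E_1$ be $\mathcal O$-convex. Let $\mu_0,\mu_1$ be totally real embeddings of a domain $N\subset M$ with $\mu_0^{-1}(E_1)=\mu_1^{-1}(E_1)$, which agree near this set. If $(E\cup\mu_0(N))^\wedge\subset E_1\cup\mu_0(N)$, then there is $\Theta\in\operatorname{Aut}\mathbf C^n$, close to $\mathrm{Id}$ on $E$, with $\Theta\circ\mu_0$ close to $\mu_1$ in $\mathcal C^r(N)$.*

*Proof.* By (D) and $m\le n-1$, there is a homotopy from $\mu_0$ to $\mu_1$ which is stationary near $\mu_0^{-1}(E_1)$ and avoids $E_1$ elsewhere. General position makes it an isotopy of totally real embeddings. Apply lemma 2.4 with $F=\mathbf C^n$ and with $E_1\cap(E\cup\mu_0(N))^\wedge$ in place of $E$. ∎

The following is standard; compare [10].

**2.6 Lemma.** *Let $Z\subset\mathbf C^n$ be finite and $C$ compact. Holomorphic $r$-jets at $Z$, values included, which are sufficiently near those of the identity are realized by an automorphism close to $\mathrm{Id}$ on $C$.*

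*Consequently, if $\nu$ is sufficiently $\mathcal C^r$-near a totally real embedding $\mu$, there is an automorphism $J$, close to $\mathrm{Id}$ on $C$, such that $J\circ\nu$ agrees with $\mu$ to order $r$ on a given finite set.*

*Proof.* Polynomial vector fields are finite sums of complete ones [1]. So finitely many complete fields span the $r$-jets of vector fields at $Z$. Apply the implicit function theorem to the composition of their flows. For the second assertion, total reality provides holomorphic jets near the identity which carry the jets of $\mu$ to those of $\nu$. Realize them and take the inverse. ∎

The last lemma adapts [3, Lemma 2.2].

**2.7 Lemma.** *Let $B\subset\mathbf C^{n-1}$ be a closed ball about $0$, let $a\in\mathbf R$, and put $Q=B\times\{|z_n-a|\le1\}$. Let $A$ be $\mathcal O$-convex and disjoint from $Q$. There is an automorphism $\Lambda$, close to $\mathrm{Id}$ on a given compact subset of $\{\operatorname{Re}z_n\le a+\frac12\}$, with $\Lambda(B\times[a,\infty))\cap A=\emptyset$.*

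*Proof.* The slice of $A$ at $z_n=a+\frac34$ has connected complement in $\mathbf C^{n-1}$. In this complement, join $0$ by a path to a point outside the projection of $A$. Let $v(t)$ vanish for $t\le a+\frac34$, then traverse the path in a very short time, and then stay constant. Let $u(t)$ vanish for $t\le a+\frac12$ and increase to a large constant, reached at $t=a+\frac34$. Then $(e^{-u(t)}B+v(t))\times\{t\}$ misses $A$ for all $t\ge a$.

Extend $u,v$ by zero to a large rectangle in $\{\operatorname{Re}z_n\le a+\frac12\}$. By Mergelyan's theorem, approximate them by entire $\tilde u,\tilde v$ on the union of the rectangle and a segment $[a,b]$, where $b>\max_A|z_n|$. Take $\Lambda(z)=(e^{-\tilde u(z_n)}z'+\tilde v(z_n),z_n)$. ∎

## 3. The auxiliary embeddings

Assume the hypotheses of theorem 1.1, and let $r\ge3$. We consider proper holomorphic embeddings $h=(h',h_n)\colon X\to\mathbf C^n$ such that

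(F1) $\max\{|h'|,\operatorname{Re}h_n\}$ is an exhaustion function on $X$;

(F2) $h'|_M$ is an injective totally real immersion.

By (F1), the points $x$ for which $h(x)+\zeta e_n$ lies in a given compact set for some $\zeta$ with $\operatorname{Re}\zeta\ge-1$ form a compact set. By (F2), every smooth map $h+\varphi e_n$ on a domain in $M$ is a totally real embedding for which $\mathbf Ce_n$ is free.

**3.1 Proposition.** *There is a nonempty family $\mathcal F$ of such embeddings with the following property. Let $h\in\mathcal F$, and let $E$ be $\mathcal O$-convex with $K=h^{-1}(E)$ admissible. Then there is a compact set $K^\sharp\supset K$ with*
$$h(x)+\zeta e_n\notin E\qquad(x\notin K^\sharp,\ \operatorname{Re}\zeta\ge-1)\tag{3.1}$$
*for which the following holds. Suppose we are given*

- *$\gamma=h+\varphi e_n$, where $\varphi\in\mathcal C_c^\infty(M)$ vanishes near $M\cap K^\sharp$ and $\operatorname{Re}\varphi>-1$;*
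- *an $\mathcal O$-convex set $A\supset E\cup h(M\cap K^\sharp)$ and an open set $U\supset A$;*
- *compact sets $C\subset X$ and $E^-\subset\operatorname{Int}E$.*

*Then there are an admissible $K'$ with $C\subset\operatorname{Int}K'$, a domain $N\subset M$ with $M\cap K'\subset\operatorname{Int}N$, and maps $\tilde h\in\mathcal F$, arbitrarily close to $h$ on $K$ and to $\gamma$ in $\mathcal C^r(N)$, such that*

(i) *$\tilde h^{-1}(E^-)\subset K$ and $\tilde h^{-1}(A)\subset K'$;*

(ii) *$(A\cup\tilde h(N))^\wedge\subset U\cup\tilde h(N)$.*

*Proof in case* (b). Fix a proper holomorphic embedding $\iota\colon X\to\mathbf C^{n-1}$, and let $\mathcal F=\{(\iota,g):g\in\mathcal O(X)\}$. Write $\pi(z)=z'$. Take $K^\sharp$ admissible and containing $\iota^{-1}(\pi(E))$. Take $K'$ admissible with $C\cup\iota^{-1}(\pi(A))$ in its interior, and any $N$ as required.

Lemma 2.3 with $F=\mathbf Ce_n$ gives a perturbation $\nu$ of $\gamma$ with
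$$(A\cup\nu(N))^\wedge\subset U\cup\nu(N).\tag{3.2}$$
It equals $\gamma$ near $\gamma^{-1}(A)$, hence equals $h$ near $N\cap K^\sharp$. By (A), choose $g\in\mathcal O(X)$ close to $h_n$ on $K^\sharp$ and to $\nu_n$ in $\mathcal C^r(N)$. Then $\tilde h=(\iota,g)$ satisfies (i), and it satisfies (ii) by lemma 2.2. ∎

For the rest of this section assume (a). Put $q=n-d$, so that $q\ge2$ and $2q>d$, and write $h=(H,g)\colon X\to\mathbf C^d\times\mathbf C^q$. We shall choose $H$ so that its analytic polyhedra are thin along parts of $M$. The next lemma specifies how thin.

**3.2 Lemma.** *For every admissible $K_0$ there are an admissible $K'$, a domain $N\subset M$, and a compact set $V\subset X\setminus K_0$ such that*
$$K_0\subset\operatorname{Int}K',\qquad M\cap K'\subset\operatorname{Int}N,\qquad N\setminus\operatorname{Int}K'\subset\operatorname{Int}V,$$
*and both $K_0\cup V$ and $K_0\cup V\cup N$ are $\mathcal O$-convex.*

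*Proof.* Choose $K'$ and $N$ with the first two properties. The $\mathcal O$-convex set $K_0\cup(N\setminus\operatorname{Int}K')$ has an $\mathcal O$-convex neighborhood which is the disjoint union of neighborhoods $C_1,C_2$ of its two parts. By lemma 2.2, a small compact neighborhood $V_0$ of $N\setminus\operatorname{Int}K'$ satisfies
$$Y:=(K_0\cup V_0\cup N)^\wedge\subset C_1\cup C_2\cup N.$$
By lemma 2.1, $Y\cap C_1\subset(K_0\cup N)^\wedge=K_0\cup N$. Put $V=Y\cap C_2$. Then $Y=K_0\cup V\cup N$, and $K_0\cup V$ is $\mathcal O$-convex by lemma 2.1. ∎

Fix an exhaustion of $X$ by admissible sets $K_i$, with corresponding $K_i',N_i,V_i$, such that $K_i'\cup V_i\subset\operatorname{Int}K_{i+1}$. Put $S_i=K_i\cup N_i$. Let $\mathcal F$ consist of the embeddings $h=(H,g)$ which satisfy (F1), (F2) and

(F3) for all large $i$ there is an open set $P_i$ with $S_i\subset P_i\Subset\operatorname{Int}(K_i'\cup V_i)$ and $\|H\|>i+\max_{S_i}\|H\|$ on $bP_i$.

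**3.3 Lemma.** *Let $h^0=(H^0,g^0)\colon X\to\mathbf C^n$ be holomorphic, let $P\Subset X$ be open, and let $\|H^0\|>R>0$ on $bP$. Suppose that $h^0$ is an embedding near $\Pi=\{x\in P:\|H^0(x)\|\le R\}$. Then there is $h\in\mathcal F$, close to $h^0$ on $\Pi$, with $|h|>R-1$ on $X\setminus\Pi$. In particular, taking $P=\emptyset$, the family $\mathcal F$ is nonempty.*

*Proof.* Take $i$ with $\overline P\subset\operatorname{Int}K_i$, and fix $R_1>R+i+1+\max_{S_i}\|H^0\|$. Apply (E) to $S_i\subset\operatorname{Int}(K_i'\cup V_i)$, obtaining $P_i$ and $u$. Let $\max_{S_i}\|u\|<\theta<1$. For large $k$ the map with components $H^0_j+(u_j/\theta)^k$ is close to $H^0$ on $S_i$ and has norm greater than $R_1$ on $bP_i$. A small perturbation $H^1$ of it also satisfies the hypotheses of proposition 1.4. Put $\Pi_1=\{x\in P_i:\|H^1(x)\|\le R_1\}$. This is a neighborhood of $S_i$.

Let $D$ be the closed polydisc of radius $R+\delta$, where $\delta>0$ is small and is fixed before $H^1$. Then $\Pi_1\cap(H^1)^{-1}(D)$ misses $bP$. It splits into a compact part $\Pi'\subset P$, which contains $\Pi$, and a compact part $\Pi''$ outside $\overline P$. The map $(H^1,g^0)$ is an embedding near $\Pi'$.

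Proposition 1.4, with the smaller polydisc empty, gives $g^*$ such that $(H^1,g^*)$ is an embedding near $\Pi''$. Add a large positive constant to the last component of $g^*$. Then the images of $\Pi'$ and $\Pi''$ are disjoint, and $\operatorname{Re}z_n>R$ on the latter. Apply proposition 1.4 to the map equal to $g^0$ near $\Pi'$ and to $g^*$ near $\Pi''$. We obtain $h^1=(H^1,g^1)$ which is an embedding near $\Pi_1$, is close to $h^0$ on $\Pi$, and satisfies
$$\max\{\|H^1\|,\operatorname{Re}h^1_n\}>R-\tfrac12\quad\text{on }\overline{\Pi_1\setminus\Pi}.$$

Finally, add to $h^1$ a small generic linear function of the coordinates of some embedding of $X$. This preserves the properties above and makes $(h^1)'$ a totally real embedding of $N_i$. Indeed, $2m<2(n-1)$ excludes double points, and $m<2(n-m)$ excludes degenerate complexified differentials.

Repeat the construction with $(h^1,P_i,R_1)$ and the index $i+1$, and so on. If the errors decrease fast enough, the maps converge to an injective immersion $h$ satisfying (F2) and (F3). It also satisfies $\max\{\|H\|,\operatorname{Re}h_n\}>R_j-1$ on $\Pi_{j+1}\setminus\Pi_j$, where $\Pi_0=\Pi$ and $R_0=R$. This gives (F1), properness, and the stated bound. ∎

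*Proof of proposition 3.1 in case* (a). Choose $K^\sharp$ satisfying (3.1), using (F1). Given the remaining data, let $Z$ be the compact set of points $h(x)+t\varphi(x)e_n$ with $x\in\operatorname{supp}\varphi$ and $0\le t\le1$. Choose $i>1+\max_A|z|$ as in (F3), so large that
$$C\cup K^\sharp\cup h^{-1}(A\cup Z)\subset\operatorname{Int}K_i.$$
Put $K'=K_i'$, $N=N_i$, $V=V_i$ and $P=P_i$. By lemmas 3.2 and 2.1, the sets $K\cup V$, $K\cup V\cup N$ and $h^{-1}(A)\cup(N\cap V)$ are $\mathcal O$-convex. By (C), so are
$$E\cup h(V),\qquad E\cup h(V\cup N),\qquad A\cup h(N\cap V).$$

Note that $\gamma=h$ near $N\cap V$. Apply lemma 2.3 to $\gamma$ and $A$, with $F=\mathbf Ce_n$ and $N_0=N\cap(\gamma^{-1}(A)\cup V)$. We get $\nu$ which satisfies (3.2) and equals $h$ near $N\cap(K^\sharp\cup V)$.

The isotopy $h+t(\nu-h)$ of $N$ is stationary near $N\cap(K\cup V)$. Outside $K\cup V$ it avoids $E\cup h(V)$, by (3.1), by $Z\cap h(V)=\emptyset$, and because $\nu$ is close to $\gamma$. Lemma 2.4 with $F=\{0\}\times\mathbf C^q$ gives an automorphism $\Psi$, close to $\mathrm{Id}$ on $E\cup h(V)$, with $\Psi\circ h$ close to $\nu$ in $\mathcal C^r(N)$.

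The embedding $\Psi\circ h$ still has first component $H$. Choose $R$ with $i+\max_{S_i}\|H\|<R<\min_{bP}\|H\|$, and apply lemma 3.3 to $\Psi\circ h$, $P$ and $R$. This gives $\tilde h\in\mathcal F$ close to $\Psi\circ h$ on $\Pi$, which is a neighborhood of $K\cup N$.

Outside $\Pi$ we have $|\tilde h|>R-1$, so $\tilde h$ avoids $A$ there. On $\Pi\cap V$ it is close to $h$, so it avoids $A$ there as well. Since $\Pi\subset K'\cup V$, we get $\tilde h^{-1}(A)\subset K'$. On $\Pi\setminus K$ the map $\Psi\circ h$ avoids $\Psi(E)$, which is a neighborhood of $E^-$. This proves (i). Finally, (ii) follows from (3.2) and lemma 2.2. ∎

## 4. Proof of theorem 1.1

We first normalize $\lambda$. Near each point of $T$, replace it by its Taylor polynomial of order $r$, or, if $r=0$, by a totally real embedding with the same value. Then smooth it and put it in general position away from $T$. These changes are arbitrarily small in the fine $\mathcal C^r$ topology and preserve the $r$-jets on $T$.

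So we may assume that $\lambda$ is a smooth, proper, totally real embedding, and then that $r\ge3$. Shrink $\eta$ so that every smooth $\mu$ with $|\mu-\lambda|_r<\eta$ is also a proper totally real embedding. Since $\eta$ is arbitrary, it suffices to obtain $|f-\lambda|_r\le\eta$.

The induction is modeled on [3] and [12]. A *stage* consists of an embedding $f=\Phi\circ h$ with $h\in\mathcal F$ and $\Phi\in\operatorname{Aut}\mathbf C^n$, an admissible set $K$, a ball $L=\{|z|\le R\}$, and a smooth map $\mu\colon M\to\mathbf C^n$, such that

(1) $|\mu-\lambda|_r<\eta$ on $M$, and $\mu$ agrees with $\lambda$ to order $r$ on $T$;

(2) $\mu=f$ near $M\cap K$ in $M$;

(3) $f^{-1}(L)\subset K$ and $\mu^{-1}(L)\subset K$;

(4) $\mu(M\setminus K)\cap f(K)=\emptyset$.

We start with any $h\in\mathcal F$, $\Phi=\mathrm{Id}$, $K=\emptyset$, $R=-1$ and $\mu=\lambda$.

**4.1 Lemma.** *Given a stage $(f,K,R,\mu)$ and a compact set $C\subset X$, there is a stage $(f',K',R',\mu')$ such that $K\cup C\subset\operatorname{Int}K'$, $R'\ge R+1$, $f'$ is close to $f$ on $K$, and $|f'|>R-1$ on $X\setminus K$.*

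*Proof.* Put $E=\Phi^{-1}(L)\cup h(K)$. By (3), $h^{-1}(E)=K$. By (C), $E\cup h(N)$ is $\mathcal O$-convex for all compact $N\subset M$. By (2)–(4), $\mu^{-1}(\Phi(E))=M\cap K$. Let $K^\sharp$ be given by proposition 3.1.

Write $L_s=\{|z|\le\rho+s\}$, where $\rho>R+2$ is so large that $\Phi(E)\cup\mu(M\cap K^\sharp)\subset\operatorname{Int}L_0$. Choose domains $N_1,N_2,N_3$ in $M$, each in the interior of the next, with
$$(M\cap K^\sharp)\cup\mu^{-1}(L_2)\subset\operatorname{Int}N_1.$$

*Step 1: a model for $\mu$ on $N_2$.* Choose a ball $B$ containing $h'(N_3)$. Choose $a$ so large that $\operatorname{Re}z_n<a-2$ on $h(N_3)\cup\Phi^{-1}(L_2\cup\mu(N_1))$, and let $Q$ be as in lemma 2.7. On $N_2$ define
$$\gamma=(h',(1-\chi)h_n+\chi a),$$
where $0\le\chi\le1$, $\chi=0$ near $N_1$, and $\chi=1$ near $bN_2$. By (3.1), $\gamma^{-1}(E)=M\cap K$.

Choose small $\mathcal O$-convex neighborhoods $E^+$ of $E$ and $Q^+$ of $Q$. We require that $E^+\subset\Phi^{-1}(L_0)$, and that the preimages of $E^+$ under $\gamma$ and $\Phi^{-1}\circ\mu$ lie in an open set on which both maps equal $h$.

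The set $E\cup h(N_1)\cup Q$ is $\mathcal O$-convex, because a real hyperplane separates $Q$ from the rest. Apply lemma 2.3 with $F=\mathbf Ce_n$ and $N_0=N_1\cup\gamma^{-1}(Q)$. After a small change of $\gamma_n$ away from $N_0$, we have
$$(E\cup Q\cup\gamma(N_2))^\wedge\subset E^+\cup Q^+\cup\gamma(N_2).$$
We still have $\gamma_n=a$ near $bN_2$, as well as $\operatorname{Re}\gamma_n<a+\frac14$ and $\operatorname{Re}(\gamma_n-h_n)>-1$.

The set $\Phi^{-1}(L_2)\cup Q^+$ is also $\mathcal O$-convex. By (D) and general position there is a totally real embedding $\beta\colon N_2\to\mathbf C^n$ which equals $\Phi^{-1}\circ\mu$ near $N_1$, equals $\gamma$ near $\gamma^{-1}(Q^+)$, and avoids $\Phi^{-1}(L_2)\cup Q^+$ elsewhere. Lemma 2.5 gives $\Theta$, close to $\mathrm{Id}$ on $E\cup Q$, with $\Theta\circ\gamma$ close to $\beta$. In particular, $(\Phi\circ\Theta)^{-1}(L_2)$ misses $Q\cup\gamma(N_2\setminus\operatorname{Int}N_1)$.

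*Step 2: keeping the rest of $M$ outside a ball.* Apply lemma 2.7 to $(\Phi\circ\Theta)^{-1}(L_2)$, with $\Lambda$ close to $\mathrm{Id}$ near $E\cup\gamma(N_2)$. Then correct the jets on $T\cap N_1$ by lemma 2.6, with $J$ close to $\mathrm{Id}$ near $L_2\cup\mu(N_1)$. The automorphism $\Phi_1=J\circ\Phi\circ\Theta\circ\Lambda$ has these properties:

- it is close to $\Phi$ on $E$;
- $\Phi_1\circ\gamma$ is close to $\mu$ in $\mathcal C^r(N_1)$, with the same $r$-jets on $T\cap N_1$;
- it maps $\gamma(N_2\setminus\operatorname{Int}N_1)$ and $B\times[a,\infty)$ outside $L_1$.

Extend $\gamma=(h',\gamma_n)$ smoothly to $M$. Outside $N_2$ take $\gamma_n$ real and at least $\max\{a,\operatorname{Re}h_n\}$. Outside $N_3$ take it also larger than the maximum of $|z_n|$ on $\Phi_1^{-1}(L_1)$. Since $\gamma(N_3\setminus N_2)\subset B\times[a,\infty)$, we get
$$\Phi_1(\gamma(M\setminus\operatorname{Int}N_1))\cap L_1=\emptyset.\tag{4.1}$$
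By (F1), this remains true if we multiply $\varphi=\gamma_n-h_n$ by a cutoff function equal to $1$ on a large compact set. So we may assume that $\varphi$ has compact support.

Let $\chi_1$ be a cutoff function, fixed before the approximations, which is supported in $\operatorname{Int}N_1$ and equals $1$ near $\mu^{-1}(L_2)$. Then $\mu^*=\mu+\chi_1(\Phi_1\circ\gamma-\mu)$ satisfies (1). By (4.1), the maps $\mu^*$ and $\Phi_1\circ\gamma$ have the same preimage of $L_1$, and they agree near it.

*Step 3: the new embedding.* Apply proposition 3.1 to $\gamma$, the compact set $C\cup K\cup N_1$, and
$$A=\Phi_1^{-1}(L_0),\qquad U=\Phi_1^{-1}(\operatorname{Int}L_1),\qquad E^-=\Phi^{-1}(\{|z|\le R-\tfrac12\}).$$
We obtain $K'$, $N$ and $\tilde h$. The map $\tilde f=\Phi_1\circ\tilde h$ is close to $\Phi_1\circ\gamma$ on $N$, and
$$(L_0\cup\tilde f(N))^\wedge\subset L_1\cup\tilde f(N).$$

Let $\chi_2$ be a fixed cutoff function, equal to $1$ near $(\mu^*)^{-1}(L_1)$ and supported where $\mu^*=\Phi_1\circ\gamma$. Apply lemma 2.5 to $L_0\subset L_1$ and the embeddings $\tilde f$ and $\mu^*+\chi_2(\tilde f-\mu^*)$ of $N$. Then correct the jets by lemma 2.6. We obtain an automorphism $\Theta'$, close to $\mathrm{Id}$ on $L_0$, such that $f'=\Theta'\circ\tilde f$ is close to $\mu^*$ in $\mathcal C^r(N)$ and has the same $r$-jets on $T\cap N$. These errors can be made arbitrarily small with $K'$ and $N$ fixed.

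The compact set $f'(K')$ is nowhere dense, and only finitely many points of $\lambda(T\setminus N)$ lie near it. One more application of lemma 2.6, preserving the jets at $\lambda(T\cap N)$, therefore gives
$$f'(K')\cap\lambda(T\setminus N)=\emptyset.\tag{4.2}$$

The automorphism $\Theta'\circ\Phi_1$ is close to $\Phi$ on $E$. So $f'$ is close to $f$ on $K$, and the image of $E^-$ contains $\{|z|\le R-1\}$. By (i) of proposition 3.1, $|f'|>R-1$ outside $K$. Put $R'=\rho-1$. Since $\Theta'(L_0)\supset\{|z|\le R'\}$, (i) also gives $|f'|>R'$ outside $K'$.

*Step 4: the new smooth map.* Let $\chi_3$ be a cutoff function, fixed together with $N$, which is supported in $\operatorname{Int}N$ and equals $1$ near $M\cap K'$. Then $\mu''=\mu^*+\chi_3(f'-\mu^*)$ satisfies (1)–(3) for the new data.

Consider the set of $x\in M\setminus K'$ with $\mu''(x)\in f'(K')$. Since $f'$ is injective, it misses a neighborhood of $M\cap K'$, and so it is compact. It misses $T$, by injectivity and (4.2). Choose $\chi_4\in\mathcal C_c^\infty(M\setminus(T\cup K'))$ which is nonzero on this set, and put $\mu'=\mu''+\chi_4v$ with $v\in\mathbf C^n$ small. Condition (4) can fail only if
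$$v=\frac{f'(y)-\mu''(x)}{\chi_4(x)}\qquad\text{for some }y\in X\text{ and some }x\text{ with }\chi_4(x)\ne0.$$
Such $v$ form a null set, because $m+2d<2n$. Any other sufficiently small $v$ completes the stage. ∎

Iterating lemma 4.1, we obtain stages $(f_j,K_j,R_j,\mu_j)$ such that the $K_j$ exhaust $X$ and $R_j\to\infty$. Being an injective immersion on a compact set is stable under small perturbations on a neighborhood of it. So, if the errors decrease fast enough, the $f_j$ converge to an injective holomorphic immersion $f$ with $|f|>R_j-2$ on $K_{j+1}\setminus K_j$. Thus $f$ is a proper embedding. By (1) and (2), $|f-\lambda|_r\le\eta$ on $M$, and $f|_M$ agrees with $\lambda$ to order $r$ on $T$. ∎

## 5. Proof of theorem 1.2

An injective map sends a compact part of $X$ away from the image of the rest of $M$. We choose $\lambda$ so that this is impossible. The compactness argument is the one which Rosay and Rudin [21, §4] used to construct unavoidable sets; see also [10]. We need a form of it which is stable under continuous perturbations.

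Let $\Delta$ be the closed unit ball of $\mathbf R^{2(n-d)}$. Fix a Hermitian metric on $X$ and a compact set $C_0\subset X$ with nonempty interior.

**5.1 Lemma.** *Let $G\subset X$ be open and connected, let $C$ be compact with $C_0\subset C\subset G$, and let $b>1$, $c>0$. Let $\mathcal G$ be the set of holomorphic maps $f\colon G\to\mathbf C^n$ with*
$$\sup_G|f|\le b+1,\qquad\max_C|f|\ge b,\qquad\max_{C_0}|f|\le b-1,\qquad\max_{C_0}|{\textstyle\bigwedge^d}df|\ge c.$$
*There are finitely many continuous maps $\sigma_l\colon\Delta\to\{b-1<|z|<b\}$ and a $\delta>0$ with this property: for each $f\in\mathcal G$ there is an $l$ such that $f(G)$ meets the image of every continuous map within distance $\delta$ of $\sigma_l$.*

*Proof.* Let $f\in\mathcal G$. The open set where $b-1<|f|<b$ is nonempty, so it contains a point $x$ at which $f$ has rank $d$. Let $\sigma$ parametrize a small affine ball of real dimension $2(n-d)$, centered at $f(x)$ and transverse to $df_x(T_xX)$. The map $(y,t)\mapsto f(y)-\sigma(t)$ has a nondegenerate zero at $(x,0)$. By degree theory it still has a zero after uniformly small continuous perturbations of $f$ and $\sigma$. Since $\mathcal G$ is compact by Montel's theorem, finitely many such $\sigma$ and a single $\delta$ suffice. ∎

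Choose distinct points $x_k\in M$, $k\ge2$, tending to infinity. For each $k$ choose connected open sets
$$C_0\cup\{x_k\}\subset G_{k,0}\Subset G_{k,1}\Subset\cdots,$$
all contained in one compact set $Y_k$. Apply lemma 5.1 with $C=\overline G_{k,j}$, $G=G_{k,j+1}$, $b=k+j$ and $c=1/k$. This gives maps $\sigma_{k,j,l}$ and numbers $\delta_{k,j}$.

Since $M$ is noncompact, it contains a locally finite family of disjoint closed coordinate balls $B_{k,j,l}\subset M\setminus Y_k$ which miss all the points $x_i$. Since $m\ge2(n-d)$, each of them contains a copy $\Delta_{k,j,l}$ of $\Delta$ in its interior.

Let $\psi>0$ be a continuous exhaustion function on $M$ with $\psi(x_k)=k+2$. Change the map $(\psi,0,\dots,0)$ inside each $B_{k,j,l}$ so that it equals $\sigma_{k,j,l}$ on $\Delta_{k,j,l}$. The exterior of a ball in $\mathbf C^n$ is connected and $B_{k,j,l}$ is contractible, so this can be done with values of norm at least
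$$\min\{k+j-1,\ \min\nolimits_{B_{k,j,l}}\psi\}.$$
The resulting continuous map $\lambda_0$ is therefore proper. Choose a continuous function $0<\eta_0<1$ with $\eta_0<\delta_{k,j}$ on $\Delta_{k,j,l}$.

Suppose that $f\colon X\to\mathbf C^n$ is holomorphic and injective, with $|f-\lambda_0|<\eta_0$ on $M$. It has generic rank $d$. So we can fix $k$ with $\max_{C_0}|f|\le k-1$ and $\max_{C_0}|\bigwedge^d df|\ge1/k$. The inequality
$$\max\nolimits_{\overline G_{k,j}}|f|\ge k+j$$
holds for $j=0$, because $|f(x_k)|>k+1$. It fails for large $j$, because $f$ is bounded on $Y_k$. For the largest $j$ for which it holds, the restriction of $f$ to $G_{k,j+1}$ belongs to the corresponding family $\mathcal G$.

By lemma 5.1, $f(G_{k,j+1})$ meets $f(\Delta_{k,j,l})$ for some $l$. But $G_{k,j+1}\subset Y_k$, while $\Delta_{k,j,l}$ misses $Y_k$. This contradicts injectivity.

Hence every $\lambda$ with $|\lambda-\lambda_0|<\eta_0/2$ has the required property, with $\eta=\eta_0/2$. Such a $\lambda$ is proper, and since $m<n$ it can be chosen to be a smooth embedding. If $X$ immerses holomorphically into $\mathbf C^n$, the differential of the immersion gives a complex bundle monomorphism $TM\otimes\mathbf C\to M\times\mathbf C^n$. By Gromov's h-principle [15, §2.4], totally real immersions $M\to\mathbf C^n$ are then dense in the fine $\mathcal C^0$ topology. A generic one is injective, so $\lambda$ can be chosen totally real. ∎

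Corollary 1.3 follows from theorems 1.1 and 1.2, using case (a) for (i) and case (b) for (ii).
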